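\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}

\newcommand{\Oh}[1]{\mathcal{O}(#1)}
\newcommand{\rank}{\mathsf{rank}}
\newcommand{\select}{\mathsf{select}}
\newcommand{\first}{\mathsf{first}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\prev}{\mathsf{prev}}
\newcommand{\turn}{\mathsf{turn}}
\newcommand{\mate}{\mathsf{mate}}
\newcommand{\vertex}{\mathsf{vertex}}
\newcommand{\dgr}{\mathsf{degree}}
\newcommand{\p}[1]{\texttt{#1}}

\title{Compact Planar Embeddings as Two Implicit Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ferres, Fuentes-Sep\'ulveda, Gagie, He and Navarro proved that Tur\'an's
$4m$-bit code for a connected planar embedding with $m$ edges can be navigated
quickly with the help of $o(m)$ further bits. We give a short proof of their
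theorem. Replacing each letter of the code by four parentheses produces an
ordered tree in which the edges around each vertex are the children of a single
node, and a second replacement does the same for the faces. Neither tree has to
be stored, and navigating the embedding amounts to finding parents and siblings
in them. Degrees are obtained in constant time, which improves on the original
bound. A short addition also makes neighbour queries take constant time, within
$3.91m+o(m)$ bits.
\end{abstract}

\section{Introduction}

Maps and meshes are usually kept as incidence lists, which record the cyclic
order of the edges around each vertex. Such lists are easy to work with, but
they spend a logarithmic number of bits on each edge, when a constant number is
enough to describe a planar embedding. The aim of a compact representation is to
keep the convenience of the lists without paying for their pointers.

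Tur\'an~\cite{Turan} encoded any connected planar embedding with $m$ edges in
$4m$ bits. The main theorem of Ferres {\it et al.}~\cite[Theorem~1]{Ferres} says
that, with $o(m)$ more bits, the edges around a vertex (in either direction, from
any starting edge) and the edges around a face can be listed in constant time
each. It also provides degrees in $\Oh{f(m)}$ time for any given
$f(m)\in\omega(1)$, and neighbour queries in $\Oh{f(m)}$ time for any given
$f(m)\in\omega(\log m)$. Their proof shows by induction that a traversal of a
spanning tree drives a traversal of the complementary spanning tree of the dual.
It then splits the code into three bitvectors, derives six primitive queries on
them case by case, and adds two compressed bitvectors for the degrees.

We make two contributions:
\begin{enumerate}
\item We prove the whole theorem from two short lemmas. The dual spanning tree,
the three bitvectors, the case analyses of the queries and the compressed
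bitvectors all disappear, and degrees take constant time. Only standard indexes
for bitvectors and ordered trees are cited.
\item We show that the same approach answers neighbour queries in constant time
as well, while using fewer than $4m$ bits for large $m$. Ferres {\it et al.}\
asked whether a simple arrangement could give constant time for degree and
neighbour queries.
\end{enumerate}

The idea is to recover the incidence lists themselves. Tur\'an's code has one
letter for each end of an edge. We substitute four parentheses for each letter,
in such a way that the incidence lists of the vertices become lists of siblings
in an ordered tree. By symmetry, the boundaries of the faces become lists of
siblings in a second tree. Any short piece of either parenthesis sequence can be
produced from the code by table lookup, so the two trees cost only their
sublinear indexes.

Section~\ref{sec:related} reviews earlier work and the ideas we take from it, and
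Section~\ref{sec:prelim} states the tools we cite. Section~\ref{sec:trees}
derives Tur\'an's code. Section~\ref{sec:structure} builds the two trees and
proves the theorem; its last subsection, on which that proof does not depend,
contains the second contribution. Section~\ref{sec:future} concludes.

\section{Related work}\label{sec:related}

By Tutte's enumeration~\cite{Tutte}, about $m\log 12\approx 3.58m$ bits are needed
to specify a planar embedding. The encoding of an embedding and a spanning tree by
two interleaved systems of parentheses predates Tur\'an: it goes back to
Mullin~\cite{Mullin} and to Walsh and Lehman~\cite{WL} (see also
Bernardi~\cite{Bernardi}). Our Lemma~\ref{lem:tour} is this classical
construction, which we prove for completeness. The use of a depth-first spanning
tree, as in Section~\ref{sec:constant}, gives the code of Lehman and Lenormand
(see Duchi and Henriet~\cite{DH}), and is also the starting point of the short
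encodings of Keeler and Westbrook~\cite{KW}.

Navigable representations in $\Oh{m}$ bits were introduced by
Jacobson~\cite{Jacobson} and made smaller by Munro and Raman~\cite{MR}, Chuang
{\it et al.}~\cite{Chuang} and Chiang {\it et al.}~\cite{CLL}. These rely on book
embeddings or special spanning trees, and are not designed to keep an arbitrary
embedding. Blelloch and Farzan~\cite{BF} attain Tutte's bound up to $o(m)$ bits
with constant-time queries, by means of a considerably more involved structure
based on separators. Fuentes-Sep\'ulveda {\it et al.}~\cite{FNS} extend the
structure of Ferres {\it et al.}\ with many topological queries. By orienting the
edges of a pruned copy of the graph they answer neighbour queries in any time in
$\omega(1)$, and they observe that $(4+\epsilon)m$ bits suffice for constant-time
degree and neighbour queries.

The closest precedent for our method is due to Chuang {\it et
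al.}~\cite[Section~2.2]{Chuang}. To find matching and enclosing pairs in a string
with several kinds of parentheses, they replace each symbol by two ordinary
parentheses and index the result without storing it. Chiang {\it et
al.}~\cite[Section~5]{CLL} add a counting query on such strings, from which
constant-time degrees could also be derived. Our contribution is a replacement
that gives every end of an edge its own node, directly below its vertex or its
face, so that no query has to distinguish between kinds of edges. The neighbour
test in Section~\ref{sec:complex} is that of Ferres {\it et al.}, without their
renaming of the vertices.

\section{Preliminaries}\label{sec:prelim}

We work on a word RAM with words of $\Theta(\log m)$ bits, and logarithms are
binary.

\subsection{Bitvectors and parentheses}

For a bitvector $X$, we write $X.\rank_1(i)$ for the number of 1s in $X[1..i]$
and $X.\select_1(j)$ for the position of the $j$th 1. The balanced-parentheses
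sequence of an ordered tree consists of an opening parenthesis, the sequences of
the subtrees of the root from left to right, and a closing parenthesis. We regard
it as a bitvector and identify a node with the position of its opening
parenthesis. An \emph{index} for a bitvector $X$ of length $\ell$ is a string of
$o(\ell)$ bits that, together with $X$, answers certain queries in constant time.

\begin{fact}\label{fact:index}
Every bitvector has an index for $\rank$ and $\select$~\cite{Jacobson,Clark}. The
balanced-parentheses sequence of every ordered tree has an index for the parent,
the first and last child, and the next and previous sibling of a
node~\cite{MR}, and for its number of children~\cite{CLL}.
\end{fact}

A constant-time query reads only $\Oh{1}$ words of $X$. Hence $X$ need not be
stored, provided that any $\Oh{\log\ell}$ consecutive bits of it can be produced
in constant time.

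\subsection{Darts}

Throughout, $G$ is a connected graph embedded in the plane, with $n$ vertices and
$m\ge1$ edges; self-loops and multi-edges are allowed. As in~\cite{Ferres}, the
representation chooses the identifiers of the vertices and edges.

Each edge has two ends, called \emph{darts}, and the degree of a vertex is its
number of darts. For a dart $i$, let $\mate(i)$ be the other dart of its edge,
and let $\nxt(i)$ and $\prev(i)$ be the darts that cyclically follow and precede
$i$ in counter-clockwise order around its vertex. Define
\[
\turn(i)=\nxt(\mate(i)).
\]
The cycles of the permutation $\nxt$ are the vertices of $G$. The cycles of
$\turn$ are its faces: iterating $\turn$ from $i$ traces the boundary of the face
that lies to the right when we leave a vertex along $i$.

\section{Spanning trees of planar graphs}\label{sec:trees}

Fix a spanning tree $T$ of $G$, and say that a dart is in $T$ if its edge is. Dart
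numbers are taken cyclically, so that $2m+1$ means $1$.

\begin{lemma}\label{lem:tour}
The darts can be numbered $1,\dots,2m$, starting from any one of them, so that
\[
\begin{array}{lll}
\nxt(i)=\mate(i)+1, & \turn(i)=i+1 & \text{if $i$ is in $T$,}\\[2pt]
\nxt(i)=i+1, & \turn(i)=\mate(i)+1 & \text{if $i$ is not in $T$,}
\end{array}
\]
and so that, whenever $i<j<\mate(i)<\mate(j)$, exactly one of $i$ and $j$ is in
$T$.
\end{lemma}

\begin{proof}
Thicken $T$ slightly into a closed disc and walk once counter-clockwise around
its boundary. The walk crosses each edge not in $T$ once near each end, and runs
along each edge of $T$ once from each end. It therefore meets every dart exactly
once, and we number the darts in this order. After crossing a dart $i$ not in
$T$, the walk keeps circling the same vertex, so $i+1=\nxt(i)$. After running
along a dart $i$ in $T$, it resumes at the other end of the edge, so
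$i+1=\turn(i)$. These two identities, applied to $\mate(i)$, give the other two.

For each dart, mark the point where the walk crosses it or, running along it,
passes the middle of its edge. Join the two marks of an edge in $T$ by a short
arc across the disc, and those of any other edge by the part of that edge outside
the disc. These arcs are pairwise disjoint. By the Jordan curve theorem, two
disjoint arcs on the same side of the boundary cannot have alternating endpoints.
\end{proof}

We start the numbering at a dart of the outer face, which records that face.
Tur\'an's code is the string $S[1..2m]$ in which, for each edge with darts $i<j$,
the letters $S[i]$ and $S[j]$ are $\langle$ and $\rangle$ if the edge is in $T$,
and $[$ and $]$ otherwise. By the last claim of Lemma~\ref{lem:tour}, the
brackets of each kind are balanced, and $S[i]$ matches $S[\mate(i)]$.

For example, take a triangle $abc$ with a self-loop at $a$ in the outer face, and
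let $T$ consist of $ab$ and $bc$. Then
$S=\langle\,\langle\,[\,\rangle\,\rangle\,]\,[\,]$. The cycles of $\nxt$ are
$(1\,6\,7\,8)$, $(2\,5)$ and $(3\,4)$, and those of $\turn$ are $(1\,2\,3\,7)$,
$(4\,5\,6)$ and $(8)$.

\section{Data structure}\label{sec:structure}

We define two sequences $P$ and $P^*$ by replacing each letter of $S$ with a
\emph{block} of four parentheses, and enclosing the result in one more pair:
\[
\begin{array}{l|cccc}
\text{letter of } S & \langle & \rangle & {[} & {]} \\ \hline
\text{block in } P   & \p{(()(} & \p{()))} & \p{(())} & \p{(())} \\
\text{block in } P^* & \p{(())} & \p{(())} & \p{(()(} & \p{()))}
\end{array}
\]
Block $i$ begins at position $4i-2$ with an opening parenthesis, and we call the
node opened there $x_i$. Siblings are ordered cyclically: the \emph{successor} of
a node is its next sibling or, if it has none, the first child of its parent.

\begin{lemma}\label{lem:trees}
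The sequence $P$ represents an ordered tree in which the successor of $x_i$ is
$x_{\nxt(i)}$, for every dart $i$. The sequence $P^*$ represents an ordered tree
in which the successor of $x_i$ is $x_{\turn(i)}$.
\end{lemma}

\begin{proof}
In $P$, the block of a square bracket is balanced, the block of $\langle$ leaves
its first and last parentheses open, and the block of $\rangle$ is a leaf followed
by two closing parentheses. Since the angle brackets are balanced, the two
parentheses left open by a $\langle$ are closed at the end of the block of its
mate. So $P$ represents a tree.

The node $x_i$ closes at the end of block $i$ if $S[i]$ is a square bracket, and
at the end of block $\mate(i)$ if $S[i]=\langle$. By Lemma~\ref{lem:tour}, in both
cases this block cyclically precedes block $\nxt(i)$. Thus either $x_{\nxt(i)}$
is the next sibling of $x_i$, or $x_i$ is the last child of the root and
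$x_{\nxt(i)}=x_1$ is the first.

If $S[i]=\rangle$, then the parenthesis after the leaf $x_i$ closes the node
opened at the end of block $\mate(i)$. So $x_i$ is the last child of that node,
whose first child is $x_{\mate(i)+1}=x_{\nxt(i)}$.

Exchanging the two kinds of brackets exchanges $P$ with $P^*$ and, in the formulas
of Lemma~\ref{lem:tour}, $\nxt$ with $\turn$. This proves the second claim.
\end{proof}

In other words, \emph{the darts around each vertex are exactly the children of one
node of $P$, and the darts around each face are exactly the children of one node
of $P^*$}, in the correct cyclic order. In our example,
\begin{align*}
P   &= \p{( (()( (()( (()) ())) ())) (()) (()) (()) )}\\
P^* &= \p{( (()) (()) (()( (()) (()) ())) (()( ())) )}
\end{align*}
The root of $P$ has children $x_1,x_6,x_7,x_8$, the darts at $a$. The root of
$P^*$ has children $x_1,x_2,x_3,x_7$, the darts of the outer face.

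To number the vertices, let $F[1..2m]$ be the bitvector with $F[i]=1$ when $x_i$
is a first child in $P$, that is, when $i=1$ or $S[i-1]=\langle$. It marks one
dart of each vertex, and we call $v$ the vertex of the $v$th marked dart.

We store $S$, in $4m$ bits, and the indexes of Fact~\ref{fact:index} for $P$,
$P^*$ and $F$, in $o(m)$ bits. These three strings are not stored. Apart from
$\Oh{1}$ bits at their ends, each is obtained from $S$ by replacing every letter
with a fixed number of bits. We tabulate the replacements of all strings of
$\lceil(\log m)/4\rceil$ letters, in $\Oh{\sqrt m\log m}$ bits, and can then
produce any $\Oh{\log m}$ consecutive bits with $\Oh{1}$ lookups.

\subsection{Implementing the basic queries}\label{sec:basic}

By Lemma~\ref{lem:trees} and Fact~\ref{fact:index}, all of the following take
constant time.
\begin{itemize}
\item $\nxt(i)$ and $\prev(i)$ are given by the successor and predecessor of
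$x_i$ in $P$.
\item $\turn(i)$ is given by the successor of $x_i$ in $P^*$, and
$\mate(i)=\prev(\turn(i))$.
\item $\first(v)=F.\select_1(v)$ is a dart of $v$.
\item $\vertex(i)$, the vertex of dart $i$, is $F.\rank_1(j)$, where $x_j$ is the
first child of the parent of $x_i$ in $P$.
\item $\dgr(v)$ is the number of children of the parent of $x_{\first(v)}$ in $P$.
\end{itemize}

\subsection{More complex queries}\label{sec:complex}

An edge is specified by either of its darts. To list the edges at $v$, we start
from $\first(v)$, or from the dart at $v$ of a given edge, and apply $\nxt$ or
$\prev$ until we are back at the start. Each dart $i$ on the way leads to the
neighbour $\vertex(\mate(i))$. To list the edges around a face, we iterate $\turn$
or its inverse $i\mapsto\mate(\prev(i))$.

For neighbour queries, let $f(m)\in\omega(\log m)$ and call a vertex \emph{heavy}
if its degree exceeds $f(m)$. There are $h\le 2m/f(m)$ heavy vertices. A simple
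planar graph on $h$ vertices has at most $3h$ edges, so at most $4h$ pairs
$u\le v$ of heavy vertices are joined by an edge or a self-loop. We keep these
pairs in a sorted array of $\Oh{h\log m}=o(m)$ bits. If both queried vertices are
heavy, we binary search the array in $\Oh{\log m}$ time. Otherwise we list the
neighbours of one that is not, in $\Oh{f(m)}$ time.

This completes the proof of the theorem of Ferres {\it et al.}, with a better
bound for degrees.

\begin{theorem}\label{thm:main}
Let $f(m)\in\omega(\log m)$. Any planar embedding of a connected graph with $m$
edges has a representation in $4m+o(m)$ bits that supports:
\begin{enumerate}
\item listing the edges at a given vertex, clockwise or counter-clockwise and from
any given starting edge, in constant time per edge;
\item listing the edges around a face, in constant time per edge;
\item finding the degree of a vertex, in constant time;
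\item deciding whether two vertices are neighbours, in $\Oh{f(m)}$ time.
\end{enumerate}
\end{theorem}

\subsection{Constant-time neighbour queries in less space}\label{sec:constant}

For this strengthening we cite two more results. A bitvector of length $\ell$
with $k$ 0s can be stored in $\log\binom{\ell}{k}+o(\ell)$ bits with constant-time
$\select$~\cite{RRR}, and the balanced-parentheses sequence of a tree has an index
for the $k$th child of a node~\cite{LY}.

\begin{lemma}\label{lem:notes}
Let $3\le t\le 2m$, and give each vertex $v$ of degree greater than $t$ a note of
$\Oh{\log\dgr(v)}$ bits, and every other vertex an empty note. The notes can be
stored in $\Oh{m(\log^2 t)/t}+o(m)$ bits so that each can be read in constant
time.
\end{lemma}

\begin{proof}
The degrees add up to $2m$ and $(\log x)/x$ decreases for $x\ge3$, so the notes
have total length $L=\Oh{m(\log t)/t}$. We concatenate them in order of the
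vertices. We also store a bitvector that has, for each note, one 0 per bit
followed by a 1, so that two $\select$ queries locate any note. As $n\le m+1$,
this bitvector takes $\log\binom{n+L}{L}+o(m)=\Oh{m(\log^2t)/t}+o(m)$ bits.
\end{proof}

Incidentally, the lemma shows that counting children is not essential for the
original bounds. Given $f(m)\in\omega(1)$, take $t=\min(f(m),2m)$ and let each
nonempty note be the degree of its vertex; this uses $o(m)$ bits. At a vertex
with an empty note, count the darts with $\nxt$ in $\Oh{f(m)}$ time. This is in
essence how Ferres {\it et al.}\ find degrees.

For neighbour queries we use a constant threshold $t$, call a vertex heavy if its
degree exceeds $t$, and orient edges in the standard way~\cite{CE,FNS}. Take the
simple graph induced by the heavy vertices, repeatedly remove a vertex of degree
at most 5, and assign to it the edges removed with it. The \emph{candidates} of a
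heavy vertex $v$ are one dart at $v$ for each edge assigned to it, and one dart of
a self-loop at $v$ if there is any. The candidates of any other vertex are all its
darts. Two vertices are then neighbours if and only if a candidate of one leads to
the other.

The note of a heavy vertex $v$ lists its at most six candidates by their ranks
among their siblings in $P$, in $\lceil\log\dgr(v)\rceil$ bits each. A $k$th-child
query turns a rank into a dart, so a neighbour query takes $\Oh{t}$ time. By
Lemma~\ref{lem:notes}, the notes take at most $0.003m+o(m)$ bits if $t$ is a large
enough constant.

To make room for them, we choose $T$ by depth-first search. The search scans the
darts of each vertex counter-clockwise, beginning with dart 1 at the root and
ending with the dart towards the parent at every other vertex. It thus scans the
darts in the order of Lemma~\ref{lem:tour}. If $S[i]=\langle$, then scanning $i$
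discovers the vertex of dart $i+1$. We cannot then have $S[i+1]={]}$, since
$\mate(i+1)$ would have been scanned before $i$ and would already have discovered
that vertex.

Hence $S$ consists of $m$ pairs of letters, each taking one of only 15 values. We
write every group of $k=\lceil(\log m)/8\rceil$ pairs as a number in base 15, in
$\lceil k\log15\rceil$ bits, and decode the groups with a table of
$15^k=\Oh{\sqrt m}$ entries. This stores $S$ in $m\log15+o(m)$ bits, and any
$\Oh{\log m}$ consecutive letters can still be read in constant time. Since
$\log 15<3.907$, we obtain the following.

\begin{theorem}\label{thm:constant}
Any planar embedding of a connected graph with $m$ edges has a representation in
$3.91m+o(m)$ bits that supports the queries of Theorem~\ref{thm:main}, with
neighbour queries also in constant time.
\end{theorem}

\section{Conclusions and future work}\label{sec:future}

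Read through two fixed substitutions, Tur\'an's code is a pair of ordered trees
whose lists of siblings are the vertices and the faces of the embedding. The
navigation and degree queries of Ferres {\it et al.}\ are then ordinary tree
operations, and others come at no extra effort: for instance, counting children
in $P^*$ gives the size of a face in constant time.

We have not addressed their parallel construction or their experiments. Our
indexes are built over strings of $8m+2$ bits, so their $o(m)$ term is likely to
be larger in practice, and it would be useful to measure this. It would also be
interesting to know whether a structure this simple can reach Tutte's bound of
$m\log12+o(m)$ bits for all embeddings, without separators.

\end{document}
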